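\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Jones' square function and rectifiability]{A short proof that finiteness of Jones' square function implies $n$-rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Azzam and Tolsa that a finite measure in $\R^d$ with positive and finite upper $n$-dimensional density is $n$-rectifiable if its Jones square function is finite almost everywhere. An averaging identity yields a lower bound for the density, and the same bound, applied after a linear change of variables, yields a Lipschitz graph. No corona decomposition or Reifenberg parametrization is needed. The argument also gives the extension due to Edelen, Naber and Valtorta, and the theorem of David and L\'eger on Menger curvature.
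\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0<n<d$. A Radon measure $\mu$ in $\R^d$ is called $n$-rectifiable if it is absolutely continuous with respect to the Hausdorff measure $\HH^n$ and is concentrated on a countable union of Lipschitz images of $\R^n$.

Since the work of Jones \cite{Jo} on the traveling salesman problem and of David and Semmes \cite{DS} on uniform rectifiability, this property has been studied by measuring how far $\mu$ is from lying in a plane at each location and scale. For a closed ball $B(x,r)$, put
$$\beta_{\mu,2}(x,r)^2=\inf_L\frac1{r^n}\int_{B(x,r)}\left(\frac{\dist(y,L)}r\right)^2d\mu(y),$$
where $L$ ranges over the affine $n$-planes. We write $\Theta^{n,*}(x,\mu)$ and $\Theta^n_*(x,\mu)$ for the upper and lower limits of $\mu(B(x,r))/(2r)^n$ as $r\to0$.

Our purpose is to give an elementary proof of the main theorem of \cite{AT}.

\begin{theorem}[Azzam, Tolsa]\label{teo1}
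Suppose that $\mu$ is a finite Borel measure in $\R^d$ and that, at $\mu$-almost every point $x$,
$$0<\Theta^{n,*}(x,\mu)<\infty\qquad\text{and}\qquad\int_0^1\beta_{\mu,2}(x,r)^2\,\frac{dr}r<\infty.$$
Then $\mu$ is $n$-rectifiable.
\end{theorem}

The integral above is Jones' square function. Tolsa \cite{To1} showed that it is finite almost everywhere for every finite $n$-rectifiable measure, so the two results together characterize rectifiability. Edelen, Naber and Valtorta \cite{ENV} proved that the hypothesis $\Theta^{n,*}(x,\mu)<\infty$ can be relaxed to $\Theta^n_*(x,\mu)<\infty$. Our proof uses only this weaker hypothesis.

When the lower density is positive, Theorem \ref{teo1} is due to Pajot \cite{Pa} and to Badger and Schul \cite{BS}, who reduce it to the David--Semmes theory. The earlier proofs of the general case all construct surfaces which approximate $\mu$. Azzam and Tolsa use a corona decomposition based on the cubes of David and Mattila \cite{DM}, together with the parametrization theorem of David and Toro \cite{DT}; see also \cite{To2}. In \cite{ENV} a Reifenberg construction is combined with an inductive covering by good and bad balls, and Naber \cite{Na} gives a streamlined version in terms of neck regions. Parabolic analogues have recently appeared in \cite{BGHH} and been announced in \cite{Ko}. In the Euclidean proofs just mentioned one has to control the tilting of the best planes from scale to scale, glue these planes together, and treat separately the balls where $\mu$ concentrates near a plane of lower dimension.

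None of these steps is needed here. The proof consists of two observations.
\begin{itemize}
\item[(i)] If densities are computed with a suitable smooth kernel, then near any ball there is a ball of half the radius whose density is smaller by at most $C\beta_{\mu,2}^2$. One finds it by averaging over the centers in a best plane. Iterating, we reach one point where the density is bounded below at all scales. As this applies to every compact subset, such points carry much of the mass.
\item[(ii)] The hypothesis on the square function survives linear changes of variables. So (i) also gives many points at which very flat ellipsoids, all parallel to one fixed plane, have large mass at every scale. These points lie on a Lipschitz graph over that plane.
\end{itemize}
Apart from Egorov's theorem and the regularity of Radon measures, we use only the Lebesgue--Besicovitch density theorem and the extension of Lipschitz functions.

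The estimate that results from (i), Main Lemma \ref{mainlemma}, is not new as a statement. It follows from \cite[Theorem 1.1]{ENV}, and it corresponds to the bound for low density cubes in \cite{AT}. The proof given here and its use in (ii) are new as far as we know. The inequality in (i) was suggested by Huisken's monotonicity formula \cite{Hu}. We replace the Gaussian in that formula by a compactly supported infinite convolution, of the kind studied by Jessen and Wintner \cite{JW} and Rvachev \cite{Rv}. The passage from a cone condition to a Lipschitz graph is classical; see \cite[Chapter 15]{Ma}.

The method also applies to Menger curvature. Let $\rho(y,z,w)$ be the circumradius of the triangle with vertices $y,z,w$, taken to be infinite for collinear points, and let
$$c^2(\mu)=\iiint\rho(y,z,w)^{-2}\,d\mu(y)\,d\mu(z)\,d\mu(w).$$
With little extra work we obtain the following theorem \cite{Le}, which is usually stated for $\mu=\HH^1|_E$.

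\begin{theorem}[David, L\'eger]\label{teo2}
A finite Borel measure $\mu$ in $\R^d$ with $c^2(\mu)<\infty$ and $0<\Theta^{1,*}(x,\mu)<\infty$ $\mu$-a.e.\ is $1$-rectifiable.
\end{theorem}

We do not reprove the two-sided estimate for $c^2(\mu)$ in \cite[Theorem 1.4]{AT}, which is a separate result.

Section \ref{secprel} collects some immediate properties of the coefficients $\beta_{\mu,2}$. The Main Lemma is stated in Section \ref{secml}, used in Section \ref{secteo} to deduce Theorem \ref{teo1}, and proved in Section \ref{secproof}. Section \ref{secrem}, which is not needed for Theorem \ref{teo1}, treats a weaker square function and Theorem \ref{teo2}.

All balls are closed. The constants $C,C_0,C_1$ depend only on $n$ and $d$, and $C$ may vary from line to line. We write $A\lesssim B$ for $A\le CB$.

\section{Preliminaries}\label{secprel}

We abbreviate $\beta_\mu=\beta_{\mu,2}$ and set
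$$\Theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad J_\mu(x,R)=\int_0^R\beta_\mu(x,r)^2\,\frac{dr}r.$$
The functions $\Theta_\mu$ and $\beta_\mu$ are upper semicontinuous, so all the sets considered below are Borel. If $\nu\le\mu$, then $\beta_\nu\le\beta_\mu$.

If $B(y,r)\subset B(x,t)$, then $\beta_\mu(y,r)^2\le(t/r)^{n+2}\beta_\mu(x,t)^2$. Averaging in $t$ gives
\begin{equation}\label{eqmono}
\beta_\mu(y,r)^2\lesssim\int_s^{2s}\beta_\mu(x,t)^2\,\frac{dt}t\qquad\text{if $B(y,r)\subset B(x,s)$ and $s\le4r$.}
\end{equation}

The integral in the definition of $\beta_\mu(x,r)$ does not increase when $L$ is translated to pass through the center of mass of $\mu|_{B(x,r)}$. Hence, by compactness, the infimum is attained by a plane $L$ which meets $B(x,r)$. We call it a \emph{best plane} for $B(x,r)$. By Chebyshev's inequality it satisfies
\begin{equation}\label{eqcheb}
\mu\bigl(\{y\in B(x,r):\dist(y,L)>\eta r\}\bigr)\le\eta^{-2}\beta_\mu(x,r)^2\,r^n\qquad\text{for all $\eta>0$.}
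\end{equation}

\section{The Main Lemma}\label{secml}

The following lemma says that there is little mass on the set where the square function is small and the density drops at some scale. It requires no assumption on the measure.

\begin{mainlemma}\label{mainlemma}
There is a constant $C_0\ge1$ with the following property. Let $\mu$ be a Radon measure in $\R^d$, let $\tau>0$, and let $S$ be a Borel subset of a ball of radius $R$. Suppose that
$$J_\mu(x,R)\le\tau\qquad\text{and}\qquad\inf_{0<r\le R}\Theta_\mu(x,r)\le\tau\qquad\text{for all $x\in S$.}$$
Then $\mu(S)\le C_0\,\tau R^n$.
\end{mainlemma}

We postpone its proof to Section \ref{secproof}.

\section{Proof of Theorem \ref{teo1} from the Main Lemma}\label{secteo}

\subsection{Flat ellipsoids}

Let $V$ be an $n$-dimensional linear subspace and $0<\eta<1$. Denoting orthogonal projections by $\pi_V$ and $\pi_{V^\perp}$, we define
$$T=\pi_V+\eta^{-1}\pi_{V^\perp},\qquad\EE(x,r)=\{y\in\R^d:|T(y-x)|\le r\}.$$
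The ellipsoid $\EE(x,r)$ is contained in $B(x,r)$ and lies within distance $\eta r$ of $x+V$. Let $\widetilde\nu$ be the image under $T$ of a measure $\nu$. Since $T$ maps $n$-planes to $n$-planes and $\dist(Ty,TL)\le\eta^{-1}\dist(y,L)$, we have
\begin{equation}\label{eqT}
\widetilde\nu(B(Tx,r))=\nu(\EE(x,r))\qquad\text{and}\qquad\beta_{\widetilde\nu}(Tx,r)\le\eta^{-1}\beta_\nu(x,r).
\end{equation}

\subsection{A big piece of a Lipschitz graph}

\begin{lemma}\label{lemgraph}
For each $\theta>0$ there is $\ve=\ve(\theta,n,d)>0$ such that the following holds. Let $\nu$ be a Radon measure concentrated on a compact set $F$, with
\begin{equation}\label{eqgrowth}
\nu(B(x,r))\le r^n\qquad\text{for all $x\in\R^d$, $r>0$.}
\end{equation}
Suppose that $\nu(B(x_0,R))\ge\theta R^n$ for some $x_0\in F$ and $R>0$, and that $J_\nu(x,8R)\le\ve$ for all $x\in F$. Then there is a compact set $G\subset F$ with $\nu(G)\ge\theta R^n/4$ which is contained in a Lipschitz graph over an $n$-plane.
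\end{lemma}

\begin{proof}
Put $\tau=\theta/(2^{n+2}C_0)$. We will take $\eta\le1/16$ small in terms of $\tau$, and then $\ve$ small in terms of $\tau$ and $\eta$. By \eqref{eqmono},
\begin{equation}\label{eqsmall}
\beta_\nu(x,r)^2\lesssim\ve\qquad\text{for $x\in F$ and $0<r\le4R$.}
\end{equation}

\smallskip
\emph{Step 1: the set $G$.}
Let $L_0$ be a best plane for $B(x_0,R)$. Define $T$ and $\EE$ using the subspace $V$ parallel to $L_0$, and set
\begin{align*}
F_0&=\{x\in F\cap B(x_0,R):\dist(x,L_0)\le\eta R\},\\
G&=\{x\in F_0:\nu(\EE(x,r))\ge\tau r^n\text{ for all }0<r\le2R\}.
\end{align*}
Both sets are compact. By \eqref{eqcheb} and \eqref{eqsmall}, $\nu(F_0)\ge\theta R^n/2$ if $\ve$ is small enough.

The set $T(F_0)$ is contained in $B(Tp,2R)$, where $p$ is the projection of $x_0$ on $L_0$. If $\ve\le\eta^2\tau$, then \eqref{eqT} shows that the Main Lemma applies in this ball to the measure $\widetilde\nu$ and the set $S=T(F_0\setminus G)$. It gives $\nu(F_0\setminus G)\le C_0\tau(2R)^n=\theta R^n/4$. Therefore $\nu(G)\ge\theta R^n/4$.

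\smallskip
\emph{Step 2: the cone condition.}
We claim that
\begin{equation}\label{eqcone}
|\pi_{V^\perp}(y-x)|\le\tfrac12|y-x|\qquad\text{for all $x,y\in G$.}
\end{equation}
Suppose this fails for some pair $x,y$, and let $s=|y-x|\le2R$. Then there is a unit vector $e\in V^\perp$ such that the function $\ell(z)=\langle z-x,e\rangle$ satisfies $\ell(y)>s/2$.

Let $L$ be a best plane for $B(x,2s)$, and write $z'$ for the projection of a point $z$ on $L$. Let $U=\{z:|z-z'|\le\eta s\}$. By \eqref{eqcheb} and \eqref{eqsmall}, for $\ve$ small enough,
\begin{equation}\label{eqU}
\nu\bigl(B(x,2s)\setminus U\bigr)\le C\ve\eta^{-2}s^n\le\tfrac12\tau(\eta s)^n.
\end{equation}
As $x,y\in G$, each of the balls $B(x,\eta s)$ and $B(y,\eta s)$ has measure at least $\tau(\eta s)^n$, and so it meets $U$. Hence $|x-x'|\le2\eta s$ and $|y-y'|\le2\eta s$. It follows that
$$\ell(y')-\ell(x')\ge\tfrac12s-4\eta s\ge\tfrac14s\ge\tfrac14|y'-x'|.$$
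So the gradient of the restriction $\ell|_L$ has length at least $1/4$.

Now take $z\in\EE(x,s)\cap U$. Since $|\ell(z)|\le\eta s$, the point $z'$ belongs to
$$W=\{w\in L:|w-x'|\le s,\ |\ell(w)|\le2\eta s\}.$$
This is the intersection of an $n$-dimensional disc of radius $s$ with a strip in $L$ of width at most $16\eta s$. Thus $W$ can be covered by $C\eta^{1-n}$ balls of radius $\eta s$, and the doubles of these balls cover $\EE(x,s)\cap U$. Using $x\in G$ and \eqref{eqU} for the first inequality, and \eqref{eqgrowth} for the second, we get
$$\tfrac12\tau s^n\le\nu\bigl(\EE(x,s)\cap U\bigr)\le C\eta^{1-n}(2\eta s)^n\lesssim\eta s^n.$$
This is impossible if $\eta$ is small in terms of $\tau$, which proves \eqref{eqcone}.

By \eqref{eqcone}, $|\pi_{V^\perp}(y-x)|\le|\pi_V(y-x)|$ for $x,y\in G$. So $G$ is the graph of a $1$-Lipschitz map $\pi_V(G)\to V^\perp$, and this map has a Lipschitz extension to $V$.
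\end{proof}

\subsection{Proof of Theorem \ref{teo1}}\label{subteo}

Regarding densities, we assume only that $\Theta^{n,*}(x,\mu)>0$ and $\Theta^n_*(x,\mu)<\infty$ for $\mu$-a.e.\ $x$. It suffices to show that every Borel set $A$ with $\mu(A)>0$ contains a compact set $G$ of positive measure which lies in a Lipschitz graph and satisfies $\mu|_G\ll\HH^n$. Indeed, a maximal disjoint family of such sets $G$ is then countable and covers $\mu$-almost all of $\R^d$.

We have $J_\mu(x,r)\to0$ as $r\to0$ for $\mu$-a.e.\ $x$. By Egorov's theorem and inner regularity, there are a compact set $F\subset A$ with $\mu(F)>0$ and a number $M\ge1$ such that
\begin{equation}\label{eqF}
J_\mu(x,1)\le M\ \text{ and }\ \liminf_{r\to0}\Theta_\mu(x,r)\le M\ \text{ on $F$},\qquad\lim_{r\to0}\,\sup_{x\in F}J_\mu(x,r)=0.
\end{equation}
The Main Lemma with $\tau=M$ gives $\mu(F\cap B(x,r))\le C_0Mr^n$ for all $x\in\R^d$ and $r\le1$. Since $\mu$ is finite, the measure $\nu=\kappa\mu|_F$ satisfies \eqref{eqgrowth} for some $\kappa\in(0,1]$. In particular $\mu|_F\ll\HH^n$.

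By the density theorem \cite[Corollary 2.14]{Ma}, $\mu(F\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$ for $\mu$-a.e.\ $x\in F$. So there is $x_0\in F$ with $\Theta^{n,*}(x_0,\nu)>0$. Fix $\theta>0$ such that $\nu(B(x_0,R))\ge\theta R^n$ for arbitrarily small radii $R$. By \eqref{eqF}, one of these radii satisfies $J_\nu(x,8R)\le J_\mu(x,8R)\le\ve(\theta,n,d)$ for all $x\in F$. Lemma \ref{lemgraph} now provides the set $G$. \qed

\section{Proof of the Main Lemma}\label{secproof}

\subsection{The kernel}

We need a radial bump function in $\R^n$ which is exactly an average of translates of its own rescaling by $1/2$. Fix a smooth probability density $\psi$ in $\R^n$ which is supported in $B(0,1/2)$ and is a nonincreasing function of $|\xi|$.

\begin{lemma}\label{lemker}
There is a nonincreasing Lipschitz function $f:[0,\infty)\to[0,\infty)$, with $f(0)>0$ and $f=0$ on $[1,\infty)$, such that
\begin{equation}\label{eqref}
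f(|\xi|^2)=2^n\int_{\R^n}f\bigl(4|\xi-\zeta|^2\bigr)\,\psi(\zeta)\,d\zeta\qquad\text{for all $\xi\in\R^n$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_k(\xi)=2^{kn}\psi(2^k\xi)$ and $\varphi_k=\psi_0*\psi_1*\dots*\psi_k$. Each $\varphi_k$ is a smooth probability density supported in $B(0,1)$, and
\begin{equation}\label{eqrec}
\varphi_{k+1}=\psi*\bigl(2^n\varphi_k(2\,\cdot)\bigr).
\end{equation}
The convolution of two nonnegative nonincreasing radial functions is again such a function. (By the layer cake formula it is enough to check this for characteristic functions of balls, where it is clear.) So $\varphi_k(\xi)=f_k(|\xi|^2)$ with $f_k$ nonincreasing.

Since $\varphi_k$ is an average of translates of $\psi$, its first and second derivatives are bounded uniformly in $k$. The bound on the first derivatives gives $\|\varphi_{k+1}-\varphi_k\|_\infty\lesssim2^{-k}$, so $f_k$ converges uniformly to some function $f$. The bound on the second derivatives and $\nabla\varphi_k(0)=0$ give
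$$2|\xi|\,\bigl|f_k'(|\xi|^2)\bigr|=|\nabla\varphi_k(\xi)|\lesssim|\xi|,$$
so the functions $f_k$ are uniformly Lipschitz, and $f$ is Lipschitz. Finally, $f(0)>0$ because $f(|\cdot|^2)$ has integral $1$, and \eqref{eqref} is the limit of \eqref{eqrec}.
\end{proof}

Fix $a\in(0,1)$ with $f(a^2)>0$. For a Radon measure $\nu$ in $\R^d$, consider the smooth density
$$D_\nu(x,r)=\frac1{r^n}\int f\left(\frac{|y-x|^2}{r^2}\right)d\nu(y).$$
Clearly,
\begin{equation}\label{eqcomp}
\Theta_\nu(x,ar)\lesssim D_\nu(x,r)\lesssim\Theta_\nu(x,r).
\end{equation}

\subsection{From one scale to the next}

\begin{lemma}\label{lemstep}
Let $C_1=2^{n+2}\Lip(f)$. If $B(x,r)$ meets $\supp\nu$, then there is $\widehat x\in B(x,3r/2)$ such that $B(\widehat x,r/2)$ meets $\supp\nu$ and
\begin{equation}\label{eqstep}
D_\nu(\widehat x,r/2)\ge D_\nu(x,r)-C_1\beta_\nu(x,r)^2.
\end{equation}
\end{lemma}

\begin{proof}
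By scaling we may take $r=1$. We may also assume that the right hand side of \eqref{eqstep} is positive, since otherwise any $\widehat x\in B(x,1)\cap\supp\nu$ will do.

Let $L$ be a best plane for $B(x,1)$ and let $\pi$ be the orthogonal projection on $L$. Choose coordinates so that $L=\R^n\times\{0\}$ and $\pi(x)=0$. Then $|x|\le1$. For $\zeta\in L$ and $y\in\R^d$ we have $|y-\zeta|^2=|\pi(y)-\zeta|^2+\dist(y,L)^2$, and so
$$f\bigl(4|y-\zeta|^2\bigr)\ge f\bigl(4|\pi(y)-\zeta|^2\bigr)-4\Lip(f)\dist(y,L)^2.$$
Multiplying by $2^n$ and integrating over $y\in B(x,1)$, we obtain
$$D_\nu(\zeta,1/2)\ge2^n\int_{B(x,1)}f\bigl(4|\pi(y)-\zeta|^2\bigr)\,d\nu(y)-C_1\beta_\nu(x,1)^2.$$
Now we average in $\zeta$ against $\psi$. By \eqref{eqref},
\begin{align*}
\int_LD_\nu(\zeta,1/2)\,\psi(\zeta)\,d\zeta&\ge\int_{B(x,1)}f\bigl(|\pi(y)|^2\bigr)\,d\nu(y)-C_1\beta_\nu(x,1)^2\\
&\ge D_\nu(x,1)-C_1\beta_\nu(x,1)^2,
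\end{align*}
because $|\pi(y)|\le|y-x|$ and $f$ is nonincreasing. Hence \eqref{eqstep} holds for some $\widehat x\in\supp\psi\subset L$. This point satisfies $|\widehat x-x|\le3/2$, and $B(\widehat x,1/2)$ meets $\supp\nu$ since $D_\nu(\widehat x,1/2)>0$.
\end{proof}

\subsection{The iteration}\label{subiter}

We can now prove Main Lemma \ref{mainlemma}. Let $r_k=2^{-k}R/8$ for $k\ge0$. The set $S$ can be covered by $C$ balls of radius $ar_0$. So, by inner regularity, it is enough to show that $\mu(K)\lesssim\tau R^n$ for every compact set $K\subset S$ of positive measure which is contained in some ball $B(x_0,ar_0)$.

Put $\nu=\mu|_K$. Starting from $B(x_0,r_0)$ and applying Lemma \ref{lemstep} repeatedly, we find points $x_k$ such that $B(x_k,r_k)$ meets $K$, $|x_{k+1}-x_k|\le3r_k/2$, and
\begin{equation}\label{eqchain}
D_\nu(x_k,r_k)\le D_\nu(x_{k+1},r_{k+1})+C_1\beta_\nu(x_k,r_k)^2.
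\end{equation}
These points converge to some $x\in K$ with $|x-x_k|\le3r_k$. Thus
$$B(x_k,r_k)\subset B(x,4r_k)\qquad\text{for all $k\ge0$.}$$

The intervals $[4r_k,8r_k]$ cover $(0,R]$. Since $x\in S$, there is a first index $k$ for which $[4r_k,8r_k]$ contains a radius $r$ with $\Theta_\mu(x,r)\le2\tau$. For this index, \eqref{eqcomp} gives $D_\nu(x_k,r_k)\lesssim\Theta_\mu(x,r)\le2\tau$. By \eqref{eqcomp}, \eqref{eqchain} and \eqref{eqmono},
\begin{equation}\label{eqfinal}
\frac{\mu(K)}{R^n}\lesssim D_\nu(x_0,r_0)\le D_\nu(x_k,r_k)+C_1\sum_{j<k}\beta_\nu(x_j,r_j)^2\lesssim\tau+\int_{8r_k}^R\beta_\mu(x,t)^2\,\frac{dt}t.
\end{equation}
The last integral is at most $J_\mu(x,R)\le\tau$. This proves the Main Lemma, and completes the proof of Theorem \ref{teo1}. \qed

\section{Truncated square functions and Menger curvature}\label{secrem}

The argument above makes no use of the scales at which the density is small. To state this precisely, for $\lambda>0$ let
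$$J^\lambda_\mu(x,R)=\int_{\{0<r\le R\,:\,\Theta_\mu(x,r)\ge\lambda\}}\beta_\mu(x,r)^2\,\frac{dr}r.$$
Truncations of this type also appear in \cite{ENV}. Note that $J_\mu^\lambda$ is nonincreasing in $\lambda$ and nondecreasing in $\mu$.

\begin{theorem}\label{teo3}
Let $\mu$ be a finite Borel measure in $\R^d$ with $\Theta^{n,*}(x,\mu)>0$ and $\Theta^n_*(x,\mu)<\infty$ $\mu$-a.e. If $J^\lambda_\mu(x,1)<\infty$ $\mu$-a.e.\ for each $\lambda>0$, then $\mu$ is $n$-rectifiable.
\end{theorem}

This includes the variant of Theorem \ref{teo1} in \cite[Section 7]{AT}, where the integrand is multiplied by $\Theta_\mu(x,r)^p$ for some $p\ge0$.

\begin{proof}
First, the Main Lemma holds with $J^\tau_\mu$ in place of $J_\mu$. Indeed, by the choice of $k$ we have $\Theta_\mu(x,t)>2\tau$ throughout the range of integration in \eqref{eqfinal}.

Next, Lemma \ref{lemgraph} holds with $J_\nu^\lambda$ in place of $J_\nu$, where $\lambda=4^{-n}\tau$ depends only on $\theta$, $n$ and $d$. To see this, note that the smallness of $J_\nu$ was used three times. The estimate \eqref{eqsmall} was applied to the balls $B(x_0,R)$ and $B(x,2s)$. By \eqref{eqmono}, this involves only $\beta_\nu(x_0,t)$ for $t\in[R,2R]$ and $\beta_\nu(x,t)$ for $t\in[2s,4s]$. At these scales the density is at least $\lambda$, since $\nu(B(x_0,R))\ge\theta R^n$ and $\nu(B(x,s))\ge\tau s^n$. The third use was in applying the Main Lemma to $\widetilde\nu$. There we have $\Theta_{\widetilde\nu}(Tx,r)\le\Theta_\nu(x,r)$, and so $J^\tau_{\widetilde\nu}(Tx,2R)\le\eta^{-2}J^\lambda_\nu(x,2R)$.

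Finally, in Subsection \ref{subteo} we apply Egorov's theorem to each of the functions $J_\mu^{1/m}$, $m=1,2,\dots$, discarding sets of total measure less than $\mu(A)/2$. In this way we choose $F$ so that the first condition in \eqref{eqF} holds for $J^1_\mu$ and the last one holds for every $J^\lambda_\mu$. The rest of that argument is unchanged.
\end{proof}

It remains to prove Theorem \ref{teo2}. We use the standard fact, found already in \cite{Le}, that curvature controls $\beta_\mu$ on balls whose density is not small.

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $n=1$. The sets $\{x:\sup_{r>0}\Theta_\mu(x,r)\le m\}$, $m\ge1$, cover $\mu$-almost all of $\R^d$. By the density theorem, the restriction of $\mu$ to any of them has positive upper density almost everywhere. So, after restricting and multiplying by a constant, we may assume that $\mu(B(x,r))\le r$ for all $x$ and $r$.

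Let $0<\lambda<1$, and let $B=B(x,r)$ satisfy $\mu(B)\ge\lambda r$. The set
$$P(x,r)=\{(y,z)\in B\times B:|y-z|>\lambda r/2\}$$
has $(\mu\times\mu)$-measure at least $\lambda^2r^2/2$. For $(y,z)\in P(x,r)$, the distance from $w\in B$ to the line through $y$ and $z$ equals
$$\frac{|w-y|\,|w-z|}{2\rho(y,z,w)}\le\frac{2r^2}{\rho(y,z,w)}.$$
Using this line in the definition of $\beta_\mu(x,r)$ and averaging over $(y,z)\in P(x,r)$, we get
$$\beta_\mu(x,r)^2\le\frac8{\lambda^2r}\iint_{P(x,r)}\int\rho(y,z,w)^{-2}\,d\mu(w)\,d\mu(y)\,d\mu(z).$$
If $(y,z)\in P(x,r)$, then $|y-z|/2\le r\le2|y-z|/\lambda$ and $x$ lies in $B(y,r)$, a ball of measure at most $r$. Fubini's theorem therefore gives
$$\int J^\lambda_\mu(x,1)\,d\mu(x)\le8\lambda^{-2}\log(4/\lambda)\,c^2(\mu)<\infty,$$
and Theorem \ref{teo3} applies.
\end{proof}

\end{document}
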